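\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\sbb}{\mathbf s}
\newcommand{\hb}{\mathbf h}
\newcommand{\qb}{\mathbf q}
\newcommand{\Tb}{\mathbf T}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Du}{\overline{\mathbf D}}
\newcommand{\Dl}{\underline{\mathbf D}}
\newcommand{\AF}{\mathfrak A}
\newcommand{\HF}{\mathfrak H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Wc}{\mathcal W}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
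\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalues of arbitrary measures]{Two-sided eigenvalue estimates for the Birman--Schwinger operator with an arbitrary measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Birman--Schwinger operators $\mathfrak A^*P\mathfrak A$ associated with $(-\Delta)^l$, $l>0$, in an open set in $\mathbb R^N$, where $P$ is any real Radon measure. Their eigenvalue counting function is shown to be comparable with the largest number of disjoint balls and spherical shells that carry one eigenvalue each. For $P\ge0$ in $\mathbb R^N$ we express this number explicitly through the measure. If, in addition, $2l<N$ and $P$ has no point masses, the $k$-th eigenvalue is comparable, uniformly in $k$ and $P$, with the supremum of $\min_jP(E_j)/\operatorname{cap}(E_j)$ over $k$ disjoint compact sets. We deduce necessary and sufficient conditions for power eigenvalue estimates and for the Weyl law. They replace the sufficient conditions of Ahlfors type found by Rozenblum and Tashchiyan.
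\end{abstract}
\maketitle

\section{Introduction}

In \cite{RT}, G.~Rozenblum and G.~Tashchiyan studied operators $\Tb_P=\AF^*P\AF$ in a domain $\Om\subseteq\R^N$, where $\AF$ has order $-l\ne-N/2$ and $P=V\mu$ is a measure which may be singular. Let $n(\la)$ be the number of eigenvalues of $\Tb_P$ above $\la>0$. In the \emph{subcritical} case $2l<N$, their main theorem states that the condition
\begin{equation}\label{AR}
\mu(B(x,r))\le\Ac r^s,\qquad N-2l<s\le N,
\end{equation}
implies the estimate of Cwikel--Lieb--Rozenblum (CLR) type
\begin{equation}\label{RTest}
n(\la)\le C\Ac^{\theta-1}\la^{-\theta}\int V_+^\theta\,d\mu,\qquad \theta=\frac{s}{s+2l-N}.
\end{equation}
In the \emph{supercritical} case $2l>N$ they obtain the order $\la^{-\theta}$ from the inequality opposite to \eqref{AR}. The \emph{critical} case $2l=N$ had been treated in \cite{RSh} under both inequalities. These estimates lead to Weyl formulas for measures on Lipschitz surfaces and on rectifiable sets.

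All these conditions are only sufficient. Estimates from both sides go back to C.~Fefferman and D.~Phong \cite{F} and to R.~Kerman and E.~Sawyer \cite{KS}, who considered $-\Delta-V$ with a function $V\ge0$. Recently M.~Nursultanov and G.~Rozenblum \cite{NR} found two-sided estimates for the spectrum of $(-\Delta)^l-P$ below a strictly negative level, for integer $l<N/2$ and measures $P\ge0$ satisfying a capacitary smallness condition. They left aside the level zero and the cases $2l\ge N$.

Here we determine $n(\la)$, up to constants, for every order $l>0$ and without conditions on the measure. We take $\AF=((-\Delta)^l+\ka^{2l})^{-1/2}$, $\ka\ge0$. Then $n(1)$ is also the number of eigenvalues of $(-\Delta)^l-P$ below $-\ka^{2l}$.

The answer is simplest for $2l<N$. Let $P\ge0$ be a measure on $\R^N$ without point masses. V.~Maz'ya's criterion says that the norm of $\Tb_P$ is comparable with $\sup_EP(E)/\capa(E)$. We show in Theorem \ref{T.cap} that every eigenvalue has such a description:
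\begin{equation}\label{I.cap}
\la_k(\Tb_P)\asymp\sup_{E_1,\dots,E_k}\ \min_{j\le k}\frac{P(E_j)}{\capa(E_j)},\qquad k=1,2,\dots
\end{equation}
The supremum is taken over disjoint compact sets, which need not be separated in any way, and the constants depend only on $N$ and $l$. Estimate \eqref{RTest} follows at once from \eqref{I.cap} and the trace inequality of D.~Adams.

Behind \eqref{I.cap} lies our main result, Theorem \ref{T.main}. It holds for all $l>0$, all open sets $\Om$ and all \emph{signed} measures. Let $\Nc(\la)$ be the largest number of well separated balls and spherical shells, each supporting a function with Rayleigh quotient greater than $\la$. Then, for any $\de\in(0,1)$ and a suitable degree of separation,
\begin{equation}\label{I.main}
\Nc((1+\de)\la)\le n(\la)\le C(N,l,\de)\,\Nc((1-\de)\la).
\end{equation}
If a constant factor in $\la$ is allowed, balls alone suffice exactly when $l-N/2$ is not a nonnegative integer. For $P\ge0$ in $\R^N$, Theorem \ref{T.expl} makes the conditions on balls and shells explicit in all three cases.

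Two criteria follow for $P\ge0$. In the noncritical cases, a bounded operator $\Tb_P$ (with $\ka=0$ for $2l<N$ and $\ka=1$ for $2l>N$) satisfies $n(\la)=O(\la^{-\theta})$ if and only if
\begin{equation}\label{I.dyad}
\#\{Q:\ \ell(Q)^{2l-N}P(Q)>\la\}=O(\la^{-\theta}),
\end{equation}
see Theorem \ref{T.dyad}. Here $Q$ runs over dyadic cubes with edge $\ell(Q)$, and $\ell(Q)\le1$ if $2l>N$. Further, for all $l>0$, Theorem \ref{T.Weyl} gives a necessary and sufficient condition for the Weyl law in each admissible integer dimension. In particular, we describe all potentials $V\ge0$ in the plane for which $-\Delta-\alpha V$ has $O(\alpha)$ negative eigenvalues, and all those for which the Weyl law holds. A criterion for the latter was found in \cite{LS} within a special class of potentials.

The proof of \eqref{I.main} is variational. If there are at most $k$ disjoint balls carrying an eigenvalue, then all such balls lie close to a set of $k$ points. The complement of this set consists of $O(k)$ Whitney balls and $O(k)$ shells, whatever the distances between the points. A partition of unity adapted to these pieces costs only $O(k)$ linear conditions.

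Our results have the following limits. For signed measures we reduce the problem to the first eigenvalue in a ball or a shell, and give no formula for that eigenvalue. The Weyl criterion is proved only for $P\ge0$. Numerical values of constants are not sought. Earlier work and the sources of the ideas we use are discussed in the Appendix.

The letters $C,c$ denote positive constants depending on $N$, $l$ and on the auxiliary parameters, such as $L,\de,\theta$, of the statement at hand. Except in the proof of Lemma \ref{L.add}, they do not depend on $P,\Om,\ka,\la$. We write $a\asymp b$ for $cb\le a\le Cb$.

\section{Quadratic forms and inequalities in Sobolev spaces}

\subsection{The counting function}
Let $\Om\subseteq\R^N$ be open, let $P$ be a real Radon measure on $\Om$, and let $l>0$, $\ka\ge0$. For $v\in C_0^\infty(\Om)$ put $|v|_l=\|(-\Delta)^{l/2}v\|_{L_2(\R^N)}$ and
\[
\sbb[v]=\int|v|^2dP,\qquad \hb[v]=\hb_\ka[v]=|v|_l^2+\ka^{2l}\|v\|_{L_2}^2 .
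\]
For $\la>0$ we denote by $n(\la)=n(\la,P)$ the supremum of dimensions of subspaces of $C_0^\infty(\Om)$ on which $\sbb-\la\hb$ is positive definite. We set $\la_k=\sup\{\la:n(\la)\ge k\}$, with $\sup\varnothing=0$. Infinite values are allowed.

Let $\HF$ be the completion of $C_0^\infty(\Om)$ in the metric $\hb$. If $\sbb$ is bounded in $\HF$, then $n(\la)$ is the spectral multiplicity of $(\la,\infty)$ for the operator defined by $\sbb$. For $\Om=\R^N$ this operator is unitarily equivalent to $\Tb_P$. Negative eigenvalues are counted by $n(\la,-P)$. Our upper estimates pass to $\AF^*P\AF$ for any bounded $\AF:L_2\to\HF$, in particular for the pseudodifferential operators of \cite{RT}. The lower ones pass if $\AF$ is an isomorphism. Finally, whenever the form $|v|_l^2-\sbb[v]$ is semibounded and closable, $n(1)$ counts the spectrum of $(-\Delta)^l-P$ below $-\ka^{2l}$.

\subsection{Sobolev spaces}
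Write $l=[l]+\si$, $0\le\si<1$. For an open set $U$ let $|g|_{0,U}=\|g\|_{L_2(U)}$ and
\[
|g|_{\si,U}^2=c_{N,\si}\int_U\int_U\frac{|g(x)-g(y)|^2}{|x-y|^{N+2\si}}\,dx\,dy\quad(\si>0),\qquad |v|_{l,U}=|\nabla^{[l]}v|_{\si,U}.
\]
The constant is chosen so that $|v|_{l,\R^N}=|v|_l$. If the sets $U_j$ overlap with multiplicity at most $M$, then $\sum|v|_{l,U_j}^2\le M|v|_l^2$. For functions with disjoint supports,
\begin{equation}\label{disj}
\hb\Big[\sum v_j\Big]\le2\sum\hb[v_j],
\end{equation}
since at most two of them contribute at any pair $(x,y)$. For integer $l$ the factor $2$ is not needed.

Let $B$ be a ball or a cube of size $r$, and let $\de>0$. Compactness of Sobolev embeddings and scaling give
\begin{gather}
\sum_{0\le j<l}r^{2(j-l)}\int_B|\nabla^jv|^2\le\de|v|_{l,B}^2+C_\de r^{-2l}\int_B|v|^2,\label{Ehr}\\
r^{-2l}\int_B|v|^2\le\de|v|^2_{l,B}\quad\text{on a subspace of codimension at most }C_\de.\label{Poin}
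\end{gather}
If $2l>N$, then
\begin{equation}\label{sup}
\sup_B|v|^2\le Cr^{2l-N}\Big(|v|_{l,B}^2+r^{-2l}\int_B|v|^2\Big),
\end{equation}
and the last term may be dropped if $v$ is orthogonal in $L_2(B)$ to polynomials of degree less than $l$. We also use the Friedrichs inequality $\hb_{1/r}[v]\le C|v|_l^2$ for $v\in C_0^\infty(B)$, and the bound $\hb_{1/r}[\chi v]\le C\hb_{1/r}[v]$ for cut-offs with $|\nabla^j\chi|\le C_jr^{-j}$.

A \emph{shell} is a set $A=A(x_0;r,R)=\{r<|x-x_0|<R\}$, where $0\le r<R\le\infty$. It is \emph{proper} if $r>0$ and $R<\infty$. For $t\ge1$ we define its enlargement and its (possibly empty) core by
\[
tA=A(x_0;r/t,tR),\qquad A^t=A(x_0;tr,R/t).
\]
Balls are open, and $tB(x_0,R)=B(x_0,tR)$.

\begin{lem}\label{L.tail}
Let $0<\si<1$, $t\ge2$, and let $U$ be a ball or a shell centered at $0$. Then, with $C=C(N,\si)$,
\[
\int_U|g(x)|^2\int_{\R^N\setminus tU}\frac{dy\,dx}{|x-y|^{N+2\si}}\le Ct^{-\si}\Big(|g|_{\si,2U}^2+\int_{2U\setminus U}|x|^{-2\si}|g|^2\Big).
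\]
\end{lem}
\begin{proof}
Let $r,R$ be the radii of $U$, with $r=0$ for a ball. The inner integral is at most $Ct^{-\si}(r^N|x|^{-N-2\si}+R^{-2\si})$. We use $|g(x)|^2\le2|g(x)-g(y)|^2+2|g(y)|^2$. For the first term we average this over $r/2<|y|<r$, where $|x-y|\le2|x|$. For the second one we average over $R<|y|<2R$, where $|x-y|\le3R$. Integration over $x\in U$ gives the result.
\end{proof}

\subsection{Trace inequalities}
We need four known results. Let $\ka>0$, or $\ka=0$ and $2l<N$. For a compact set $E$ put
\[
\capa_\ka(E)=\inf\{\hb_\ka[v]:\ v\in C_0^\infty(\R^N),\ v\ge1\text{ on }E\}.
\]
Maz'ya's criterion (see \cite[Ch.~11]{M} and \cite[Ch.~7]{AH} for general $l$) states the following. If $P\ge0$, $U$ is open, and $P(E)\le\la\capa_\ka(E)$ for all compact $E\subset U$, then
\begin{equation}\label{Maz}
\int_U|v|^2dP\le C\la\hb_\ka[v],\qquad v\in C_0^\infty(\R^N).
\end{equation}
By scaling, $C$ does not depend on $\ka$. Under condition \eqref{AR}, the Adams and H\"older inequalities give, for $V\ge0$ (see \cite[Lemma 2.3]{RT}),
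\begin{equation}\label{Adams}
\int|v|^2V\,d\mu\le C\Ac^{1-1/\theta}\Big(\int V^\theta d\mu\Big)^{1/\theta}|v|_l^2 .
\end{equation}
The classical CLR estimate (see \cite{Cw}) is
\begin{equation}\label{CLR}
n(\la,W dx)\le C\la^{-N/2l}\int W^{N/2l}dx,\qquad W\ge0,\quad 2l<N.
\end{equation}
Finally, for a measure $\pi\ge0$ on $(0,\infty)$ and $g(0)=0$, the Kac--Krein--Muckenhoupt inequality holds (see \cite[Sect.~1.3]{M}):
\begin{equation}\label{KK}
\int|g|^2d\pi\le4\sup_{\tau>0}\tau\,\pi((\tau,\infty))\int_0^\infty|g'|^2 .
\end{equation}

\subsection{The Hardy inequality and resonant orders}
Put $m=l-N/2$. We call $l$ \emph{resonant} if $m\in\{0,1,2,\dots\}$. Expand $v\in C_0^\infty(\R^N\setminus\{0\})$ in an orthonormal basis of spherical harmonics:
\begin{equation}\label{expand}
v(x)=|x|^m\sum_Yf_Y(\log|x|)\,Y(x/|x|).
\end{equation}
Then $\int|x|^{-2l}|v|^2=\sum\|f_Y\|_{L_2(\R)}^2$. The Mellin diagonalization of the Fourier transform (see \cite{Y}) gives
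\begin{equation}\label{Mellin}
|v|_l^2=\sum_Y\int b_{\deg Y}(\tau)|\widehat f_Y(\tau)|^2d\tau,\quad
b_q(\tau)=4^l\left|\frac{\Gamma\big(\frac12(q+\frac N2+l+i\tau)\big)}{\Gamma\big(\frac12(q-m+i\tau)\big)}\right|^2 .
\end{equation}
Call a degree $q$ \emph{exceptional} if $m-q\in\{0,2,4,\dots\}$. By Stirling's formula and the position of the poles of $\Gamma$,
\begin{equation}\label{symb}
b_q(\tau)\asymp\tau^2(1+\tau^2)^{l-1}\ \text{ for exceptional }q,\qquad b_q(\tau)\ge c\ \text{ otherwise}.
\end{equation}
In particular, for nonresonant $l$ we have the Hardy inequality
\begin{equation}\label{Hardy}
\int|x|^{-2l}|v|^2\le C|v|_l^2,\qquad v\in C_0^\infty(\R^N\setminus\{0\}).
\end{equation}

\section{Eigenvalue estimates for signed measures}

\subsection{Geometric preparation}

\begin{lem}\label{L.pierce}
{\rm(a)} Suppose that a nonempty family of balls has at most $k$ pairwise disjoint members. Then there is a set $S$ of at most $k$ points with $\dist(x,S)\le2r$ for each ball $B(x,r)$ of the family.

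{\rm(b)} If a family of bounded open intervals has at most $k$ pairwise disjoint members, then some set of at most $k$ points meets the closure of each of them.
\end{lem}
\begin{proof}
Let the family be finite. In (a), mark the center of a smallest ball, remove all balls meeting that ball, and repeat. In (b), do the same with the interval whose right endpoint is leftmost, and mark this endpoint. The selected members are disjoint, so there are at most $k$ steps. For an infinite family, note that each member imposes a closed condition on a $k$-tuple of points in the one-point compactification of the space, and use compactness.
\end{proof}

Let $\rho\ge0$ be a $1$-Lipschitz function on $\R^N$ with a finite (possibly empty) zero set $S$, and let $0<\ve\le1/100$. A \emph{Whitney covering} $\Wc$ is a maximal family of balls $B=B(y,\ve\rho(y))$, $y\notin S$, such that the balls $\frac13B$ are disjoint. By maximality it covers $\R^N\setminus S$. The function $\rho$ varies on $2B$ by a factor less than $2$. Comparison of volumes shows that the balls $2B$ have bounded multiplicity, and that
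\begin{equation}\label{few}
\#\{\text{centers }y:\ |y-x_0|\le Ma,\ \rho(y)\ge a/M\}\le C(N,M,\ve)
\end{equation}
for all $x_0$ and $a>0$.

\begin{lem}\label{L.thin}
Let $1\le\#S\le k$ and $\rho=\dist(\cdot,S)$. There are at most $2k$ disjoint shells $A_i$, with centers $x_i\in S$, such that
\begin{enumerate}
\item[(a)] $\rho(x)\le|x-x_i|\le2\rho(x)$ on $A_i$;
\item[(b)] for each $t\ge1$, at most $C(N,t,\ve)k$ balls of $\Wc$ have centers outside $\bigcup A_i^t$.
\end{enumerate}
\end{lem}
\begin{proof}
For nonempty $F\subseteq S$ let $d_F=\diam F$ and $D_F=\dist(F,S\setminus F)$, with $D_S=\infty$. Call $F$ a cluster if $16d_F<D_F$. If two clusters meet and neither contains the other, then $D_{F'}\le d_F<D_F\le d_{F'}<D_{F'}$, which is absurd. So clusters are nested or disjoint, and there are fewer than $2k$ of them.

For each cluster choose $x_F\in F$ and put $A_F=A(x_F;4d_F,D_F/4)$. Property (a) follows from the triangle inequality. If $F\cap F'=\varnothing$, then $|x_F-x_{F'}|\ge\max(D_F,D_{F'})$. If $F'\subsetneq F$, then $D_{F'}\le d_F$, so $A_{F'}\subset B(x_F,2d_F)$. In both cases the shells are disjoint.

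Let $y$ be a center. Put $\rho=\rho(y)$, $T=10t$ and $F=\{z\in S:|z-y|\le T\rho\}$. Suppose that $d_F<\rho/T$. Then $F\subset B(y,2\rho)$ and $D_F>(T-2)\rho\ge8t\rho$. Hence $F$ is a cluster and $y\in A_F^t$.

It remains to count the centers with $d_F\ge\rho/T$. Enumerate $S$ as $z_1,z_2,\dots$ so that $z_j$ is a point farthest from $\{z_1,\dots,z_{j-1}\}$. Let $a_j$ be its distance from this set, with $a_1=\infty$. The $a_j$ do not increase, and each point of $S$ is at distance less than $a$ from $\{z_j:a_j\ge a\}$. Apply this with $a=\rho/(2T)$ to two points of $F$ at mutual distance at least $2a$. We obtain $z_i,z_j$ with $i<j$ and
\[
\rho/(2T)\le a_j\le|z_i-z_j|\le(2T+1)\rho,\qquad|y-z_j|\le(T+1)\rho .
\]
By \eqref{few}, each index $j$ arises in this way from a bounded number of centers.
\end{proof}

\subsection{Localization}
The next lemma is a version of the IMS formula. Its point is that the error term is absent deep inside the shells, even when the form is nonlocal.

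\begin{lem}\label{L.IMS}
Let $\rho\ge0$ be $1$-Lipschitz with a finite zero set $S$. Let $\{\chi\}$ be a locally finite family of smooth real functions on $\R^N\setminus S$, with supports of bounded multiplicity, such that $\sum\chi^2=1$ and $|\nabla^j\chi|\le C_j\rho^{-j}$. Let $\{A_i\}$ be a possibly empty family of disjoint shells, with centers $x_i$, such that on each $A_i$ all $\chi$ are constant and $\rho\le|x-x_i|\le2\rho$. Put $G_t=\R^N\setminus(S\cup\bigcup A_i^t)$. Then for every $\de>0$ there are $t$ and $C$, depending only on $\de,N,l$ and the bounds above, such that
\[
\sum_\chi\hb[\chi v]\le(1+\de)\hb[v]+C\int_{G_t}\rho^{-2l}|v|^2,\qquad v\in C_0^\infty(\R^N\setminus S).
\]
\end{lem}
\begin{proof}
We may take $\ka=0$. Let $t\ge2$ and $J=\sum_{j<l}\int_{G_t}\rho^{2(j-l)}|\nabla^jv|^2$. Put $g=\nabla^{[l]}v$ and write $\nabla^{[l]}(\chi v)=\chi g+e_\chi$. We claim that
\begin{equation}\label{two}
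\sum|e_\chi|_\si^2\le CJ,\qquad\sum|\chi g|_\si^2\le(1+Ct^{-l_0})|g|_\si^2+CJ,
\end{equation}
with some $l_0>0$ and $C$ independent of $t$. The functions $e_\chi$ vanish on the shells, so for $\si=0$ this follows from the Leibniz formula.

Let $\si>0$. For $e\in C_0^\infty(\R^N\setminus S)$ we have
\[
|e|_\si^2\le C\int\big(\rho^{-2\si}|e|^2+\rho^{2-2\si}|\nabla e|^2\big).
\]
Indeed, pairs with $|x-y|>\frac12\max(\rho(x),\rho(y))$ contribute at most the first term. For the other pairs we may assume that $z=y-x$ satisfies $|z|\le\rho(x)/2$. Then we use $|e(y)-e(x)|^2\le|z|^2\int_0^1|\nabla e(x+\tau z)|^2d\tau$ and $|z|\le\rho(x+\tau z)$. Together with the Leibniz formula this gives the first bound in \eqref{two}.

For the second one, put $K(x,y)=\sum|\chi(x)-\chi(y)|^2$. The identity
\[
\sum|\chi(x)g(x)-\chi(y)g(y)|^2=|g(x)-g(y)|^2+K(x,y)\operatorname{Re}\,g(x)\cdot\overline{g(y)}
\]
gives
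\[
\sum|\chi g|_\si^2\le|g|_\si^2+C\int\Phi|g|^2,\qquad\Phi(x)=\int\frac{K(x,y)\,dy}{|x-y|^{N+2\si}}.
\]
Since $K\le C\min(1,|x-y|^2/\rho(x)^2)$, we have $\Phi\le C\rho^{-2\si}$. So $G_t$ contributes at most $CJ$. Next, $K=0$ on $A_i\times A_i$. Lemma \ref{L.tail} with $U=A_i^t$ shows that $\bigcup A_i^t$ contributes at most $Ct^{-\si}(|g|_\si^2+J)$. This proves \eqref{two}, with $l_0=\si$.

For large $t$ we conclude that $\sum|\chi v|_l^2\le(1+\de/2)|v|_l^2+C_\de J$. Whitney balls meeting $G_t$ are contained in $G_{2t}$. Applying \eqref{Ehr} in these balls, we get $C_\de J\le\frac\de2|v|_l^2+C\int_{G_{2t}}\rho^{-2l}|v|^2$. This is the assertion, with $2t$ in place of $t$.
\end{proof}

\begin{defin}
An open set $U$ is \emph{$\la$-active} if $\sbb[v]>\la\hb[v]$ for some $v\in C_0^\infty(U\cap\Om)$. For $L\ge1$, we denote by $\Nc_L(\la)$ the supremum of the number of $\la$-active balls and proper shells $U_j$ such that the sets $LU_j$ are disjoint. The number $\Nc_L^\circ(\la)$ is defined in the same way with balls only.
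\end{defin}

For a Whitney ball $B$ let $\psi_B\in C_0^\infty(2B)$ be a standard cut-off equal to $1$ on $B$. Apply Lemma \ref{L.IMS}, without shells, to $\chi_B=\psi_B(\sum\psi_{B'}^2)^{-1/2}$. The identity $\sbb[v]=\sum\sbb[\chi_Bv]$ holds whatever the sign of $P$. Hence
\begin{equation}\label{Whit}
\sbb[v]\le C\la\Big(\hb[v]+\int\rho^{-2l}|v|^2\Big),\qquad v\in C_0^\infty(\Om\setminus S),
\end{equation}
provided that none of the balls $2B$ meeting $\supp v$ is $\la$-active.

\subsection{The main estimate}
The weight in \eqref{Whit} lives on infinitely many Whitney balls. We now reduce their number to $Ck$.

\begin{proposition}\label{P.key}
Let $L\ge1$, $\de\in(0,1)$ and $1\le k<\infty$. Suppose that either
\begin{enumerate}
\item[(i)] $\Nc_L(\la)=k$, or
\item[(ii)] $\Nc_L^\circ(\la)=k$ and $l$ is nonresonant.
\end{enumerate}
Then there are a set $S$ with $1\le\#S\le k$ and a set $G$, covered by at most $Ck$ Whitney balls for $\rho=\dist(\cdot,S)$, such that with $W=1_G\rho^{-2l}$,
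\begin{equation}\label{key}
\sbb[v]\le\la'\Big(\hb[v]+C\int W|v|^2\Big),\qquad v\in C_0^\infty(\Om\setminus S).
\end{equation}
Here $\la'=(1+\de)\la$ in case {\rm(i)} and $\la'=C\la$ in case {\rm(ii)}.
\end{proposition}
\begin{proof}
\emph{Balls.} Active balls exist, since $k\ge1$. Apply Lemma \ref{L.pierce}(a) to the balls $LB$ with $B$ being $\la$-active. We obtain a set $S$ such that $B(y,r)$ is not $\la$-active when $2Lr<\rho(y)$. Take a Whitney covering $\Wc$ with $\ve=1/(100L)$. Then no ball $2B$, $B\in\Wc$, is $\la$-active.

\emph{Shells.} Take the shells $A_i$ of Lemma \ref{L.thin}. In case (ii) they are not $C\la$-active, by \eqref{Whit}, \eqref{Hardy} and property (a).

In case (i) we subdivide them. Consider the $\la$-active proper shells $A$ centered at $x_i$ with $LA\subset A_i$. Let $k_i$ be the largest number of them with disjoint $LA$. Since the $A_i$ are disjoint, $\sum k_i\le k$. By Lemma \ref{L.pierce}(b), some $k_i$ spheres centered at $x_i$ meet the closures of all these sets $LA$. The spheres cut $A_i$ into shells $A'$, and no core $(A')^{2L}$ is $\la$-active.

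We replace the family $\{A_i\}$ by these cores and keep the notation. Property (a) is preserved. So is (b), with another constant. Indeed, a point of an old core $A_i^{2Lt}$ which lies in no $(A')^{2Lt}$ satisfies $a/(2Lt)\le|x-x_i|\le2Lta$ for one of the at most $k$ cutting radii $a$, and \eqref{few} applies.

\emph{Partition of unity.} Discard the shells with $A_i^8=\varnothing$. Let $\psi_i$ be a radial cut-off, equal to $1$ on $A_i^3$ and to $0$ outside $A_i^2$, with $|\nabla^j\psi_i|\le C_j|x-x_i|^{-j}$. Add the functions $\psi_B$ for those $B\in\Wc$ whose centers are outside $\bigcup A_i^4$. They vanish on $\bigcup A_i^8$, while all other Whitney balls lie in $\bigcup A_i^3$. Hence the sum $\Psi$ of squares of all these functions satisfies $1\le\Psi\le C$ outside $S$.

The functions $\chi=\psi\Psi^{-1/2}$ and the shells $A_i^8$ satisfy the conditions of Lemma \ref{L.IMS}. Each $\chi v$ is supported in a ball $2B$ or in a shell $A_i$. Therefore $\sbb[v]=\sum\sbb[\chi v]\le\la\sum\hb[\chi v]$, with $C\la$ in place of $\la$ in case (ii). The lemma gives \eqref{key} with $G=\R^N\setminus(S\cup\bigcup A_i^{8t})$. Whitney balls meeting $G$ have centers outside $\bigcup A_i^{16t}$. By (b), there are at most $Ck$ of them.
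\end{proof}

To pass to functions that do not vanish near $S$, let $\eta_\tau$ be a standard cut-off, equal to $0$ near $S$ and to $1$ outside the $\tau$-neighborhood of $S$. For $v\in C_0^\infty(\Om)$ we have
\begin{equation}\label{remove}
\hb[v-\eta_\tau v]+\int|v-\eta_\tau v|^2d|P|\to0,\qquad\tau\to0,
\end{equation}
in two cases. The first is that all derivatives of $v$ of order at most $[l]+1$ vanish on $S$; then $\eta_\tau v\to v$ in $C^{[l]+1}$. The second is that $2l<N$ and $|P|(S)=0$; then the first term is $O(\tau^{N-2l})$.

\begin{thm}\label{T.main}
Let $l>0$, $\ka\ge0$, and let $P$ be a real Radon measure on an open set $\Om\subseteq\R^N$. For all $L\ge1$, $\de\in(0,1)$ and $\la>0$,
\begin{equation}\label{main}
\Nc_1(2\la)\le n(\la)\le C(N,l,L,\de)\,\Nc_L((1-\de)\la).
\end{equation}
The left-hand side may be replaced by $\Nc_1(\la)$ if $l$ is an integer, and by $\Nc_L((1+\de)\la)$ if $L\ge L_0(N,l,\de)$. If $l$ is nonresonant, then also $n(\la)\le C\Nc_L^\circ(\la/C)$ with $C=C(N,l,L)$.
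\end{thm}
\begin{proof}
For the lower estimates, choose a trial function in each active set $U_j$ and consider the span of these functions. The form $\sbb$ is additive on disjointly supported functions, so \eqref{disj} gives the bounds by $\Nc_1$. If $\si>0$, $L\ge2$ and the $LU_j$ are disjoint, then for $v_j\in C_0^\infty(U_j)$ the cross terms in $|\sum v_j|_l^2$ are at most
\[
C\sum_j\int|\nabla^{[l]}v_j(x)|^2\int_{\R^N\setminus LU_j}\frac{dy\,dx}{|x-y|^{N+2\si}}\le CL^{-\si}\sum_j|v_j|_l^2,
\]
by Lemma \ref{L.tail}. This gives the bound by $\Nc_L((1+\de)\la)$.

For the upper estimates let $k=\Nc_L(\la)$, respectively $k=\Nc_L^\circ(\la)$. If $k=0$, no ball is active and $n(\la)=0$. Let $1\le k<\infty$, and apply Proposition \ref{P.key}. Suppose that $\sbb-(1+\de)\la'\hb$ is positive definite on a subspace of dimension $\nu$. We impose $Ck$ vanishing conditions on $S$ and multiply by $\eta_\tau$ with small $\tau$. By \eqref{remove}, the form is positive definite on a subspace of $C_0^\infty(\Om\setminus S)$ of dimension at least $\nu-Ck$.

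Now apply \eqref{Poin} in the balls covering $G$. After $Ck$ more conditions, the term $C\int W|v|^2$ in \eqref{key} is at most $\de|v|_l^2$, and so $\sbb[v]\le(1+\de)\la'\hb[v]$. The remaining subspace must be trivial. Thus $n((1+\de)\la')\le Ck$, and it remains to rename $\la$ and $\de$.
\end{proof}

\begin{rem}
The last assertion fails for every resonant $l$. Take $\Om=\R^N$, $\ka=0$ and $P=|x|^{-2l}1_{|x|>1}dx$. By \eqref{Mellin} and \eqref{symb}, slowly varying $f_Y$ of exceptional degree give $n(\la)=\infty$ for all $\la$. On the other hand, for large $\la$ the Friedrichs inequality shows that $0\in2B$ for each $\la$-active ball $B$. So $\Nc_2^\circ(\la)\le1$.
\end{rem}

\section{The case $2l<N$: individual eigenvalues and capacity}

In the subcritical case the constant in front of $\Nc_L^\circ$ can be removed.

\begin{thm}\label{T.sub}
Let $2l<N$, $\ka\ge0$, $L\ge1$, and let $P$ be a real Radon measure on $\Om$ without point masses. Then
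\begin{gather}
\Nc_1^\circ(2\la)\le n(\la)\le\Nc_L^\circ(\la/C),\label{sub}\\
n(t\la)\le Ct^{-N/2l}n(\la)\quad(t\ge1),\qquad\la_j\le C(k/j)^{2l/N}\la_k\quad(j\le k).\label{reg}
\end{gather}
\end{thm}
\begin{proof}
Let $k=\Nc_L^\circ(\la)<\infty$. By Proposition \ref{P.key} and \eqref{remove},
\begin{equation}\label{key2}
\sbb[v]\le C\la\Big(\hb[v]+\int W|v|^2\Big)\ \text{ for all }v\in C_0^\infty(\Om),\qquad\int W^{N/2l}\le Ck.
\end{equation}
The last bound holds because $\int_B\rho^{-N}\le C$ for each Whitney ball. For $k=0$ we take $W=0$.

If $\sbb[v]>t\la\hb[v]$ and $t\ge2C$, then $\int W|v|^2>\frac t{2C}\hb[v]$. By \eqref{CLR},
\[
n(t\la)\le C't^{-N/2l}\Nc_L^\circ(\la),\qquad t\ge2C.
\]
A large fixed $t$ gives the upper bound in \eqref{sub}. The lower bound is contained in \eqref{main}. Combining it with the last display, we get the first inequality in \eqref{reg}, which is trivial for bounded $t$. Finally, if $\la>\la_k$, then $n(\la)<k$. So $n(t\la)<j$ for $t=(Ck/j)^{2l/N}$, and $\la_j\le t\la$.
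\end{proof}

Thus the eigenvalues cannot decrease faster than at the Weyl rate on any range of indices. For the Dirichlet Laplacian, with $l=1$ and $P=dx$, inequalities of this kind are known, see \cite{HH}. Since $2l/N<1$, it follows that $\la_k$ is comparable with the mean of $\la_1,\dots,\la_k$. This allows us to use trial sets that are merely disjoint.

\begin{thm}\label{T.cap}
Let $2l<N$, $\ka\ge0$, and let $P\ge0$ be a Radon measure on $\Om=\R^N$ without point masses. Let $\Cc(\la)$ be the supremum of the number of disjoint compact sets $E$ with $P(E)>\la\capa_\ka(E)$. Then, with $C=C(N,l)$,
\[
\Cc(C\la)\le n(\la)\le\Cc(\la/C),\qquad\la>0.
\]
Equivalently, \eqref{I.cap} holds, with $0/0$ read as $0$.
\end{thm}
\begin{proof}
By \eqref{Maz}, a $\la$-active ball contains a compact set with $P(E)>c\la\capa_\ka(E)$. So the upper bound follows from \eqref{sub}.

Conversely, let $E_1,\dots,E_k$ be disjoint and $P(E_j)>\la\capa_\ka(E_j)$. We must show that $\la_k\ge c\la$, and may assume that $\la_k<\infty$. Then $\la_1<\infty$ by \eqref{reg}, so the restriction operator $\Gamma:\HF\to L_2(P)$ is bounded. The functions $e_j=P(E_j)^{-1/2}1_{E_j}$ are orthonormal. If $v\ge1$ on $E_j$, then
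\[
\|\Gamma^*e_j\|^2\ge|(\Gamma v,e_j)|^2/\hb[v]\ge P(E_j)/\hb[v].
\]
Hence $\|\Gamma^*e_j\|^2>\la$. By the min-max principle, the eigenvalues of the compression of $\Gamma\Gamma^*$ to the span of the $e_j$ do not exceed $\la_1,\dots,\la_k$, respectively. Taking the trace and using \eqref{reg}, we get
\[
k\la\le\sum_{j\le k}\la_j\le C\la_k\sum_{j\le k}(k/j)^{2l/N}\le Ck\la_k .\qedhere
\]
\end{proof}

To recover \eqref{RTest}, let $P=V\mu$ with $V\ge0$, and apply \eqref{Adams} to $V1_E$. We see that $P(E)>\la\capa_0(E)$ implies $\int_EV^\theta d\mu\ge c\Ac^{1-\theta}\la^\theta$. It remains to sum over disjoint sets $E$.

\section{Explicit estimates for nonnegative measures}

From now on $\Om=\R^N$ and $P\ge0$.

\subsection{Estimates for all orders}

\begin{defin}
A ball $B$ of radius $R\le1/\ka$ is \emph{$\la$-heavy} if
\begin{equation}\label{hball}
P(E)>\la\capa_{1/R}(E)\quad\text{for some compact }E\subset\tfrac12B.
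\end{equation}
For resonant $l$ only, a proper shell $A=A(x_0;r,R)$ with $R\le1/\ka$ is called $\la$-heavy if
\begin{equation}\label{hshell}
\log t\int_{A^t}|x-x_0|^{2l-N}dP>\la\quad\text{for some }t\ge2 .
\end{equation}
Here $1/0=\infty$. We denote by $\Mcal(\la)=\Mcal(\la,P)$ the supremum of the number of pairwise disjoint $\la$-heavy sets.
\end{defin}

For $2l>N$ no capacity is needed. Indeed, \eqref{sup} gives $\capa_{1/R}(E)\asymp R^{N-2l}$ for nonempty $E\subset B$. So \eqref{hball} amounts to $R^{2l-N}P(\frac12B)>\la$, up to a constant factor in $\la$.

\begin{thm}\label{T.expl}
For all $l>0$, $\ka\ge0$ and all Radon measures $P\ge0$ on $\R^N$,
\[
\Mcal(C\la)\le n(\la)\le C\Mcal(\la/C),\qquad C=C(N,l).
\]
\end{thm}
\begin{proof}
For the lower bound it suffices, by \eqref{main}, to show that a $\la$-heavy set is $c\la$-active. For a ball, multiply an almost optimal function for $\capa_{1/R}(E)$ by a cut-off in $C_0^\infty(B)$ equal to $1$ on $\frac12B$.

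For a shell centered at $0$, put $\tau=\log t$. Take $f\in C_0^\infty(\log r,\log R)$ equal to $1$ on $(\log r+\tau,\log R-\tau)$, with $\int|f^{(j)}|^2\le C_j/\tau$ for $j\ge1$. Let $v_Y=|x|^mf(\log|x|)Y$, where $Y$ runs over the basis harmonics of the exceptional degree $q\in\{0,1\}$. By \eqref{Mellin}, \eqref{symb} and the Friedrichs inequality, $\hb[v_Y]\le C/\tau$. Since $\sum|Y|^2$ is a positive constant, $\sbb[v_Y]>c\la/\tau$ for one of the $Y$.

For the upper bound we use Theorem \ref{T.main} with $L=8$. Let $U$ be a ball or, for resonant $l$, a proper shell, and let $8U$ contain no $\la$-heavy set. It suffices to show that $U$ is not $C\la$-active.

By \eqref{Maz} and the Friedrichs inequality, a ball $B$ of radius at most $1/(2\ka)$ with $2B\subset8U$ is not $C\la$-active. This settles the case where $U$ is a ball of such a radius. For a larger ball $U$ we apply \eqref{Whit} with $\rho\equiv1/\ka$.

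Let $U=A(0;r,R)$. Now \eqref{Whit} with $\rho=\min(|x|,1/\ka)$ gives
\begin{equation}\label{ring}
\sbb[u]\le C\la\Big(\hb[u]+\int|x|^{-2l}|u|^2\Big),\qquad u\in C_0^\infty(2U).
\end{equation}
Let $v\in C_0^\infty(U)$. If $\ka>0$, we split $v$ by a cut-off into parts supported in $|x|>1/(16\ka)$ and in $|x|<1/(8\ka)$. The first part is handled by \eqref{ring}. So we may assume that $8R\le1/\ka$.

Fix $\phi\in C_0^\infty(-\log2,\log2)$ with integral $1$. In the notation \eqref{expand} put
\[
g_Y=f_Y*\phi,\qquad w=|x|^m\sum_{\deg Y\text{ exceptional}}g_Y(\log|x|)\,Y,\qquad u=v-w.
\]
The sum is finite, and $u,w\in C_0^\infty(2U)$. For exceptional degrees $b_q(\tau)\ge c\min(\tau^2,1)$. Hence \eqref{Mellin} and \eqref{symb} yield
\[
|u|_l^2+\int|x|^{-2l}|u|^2+\sum_{\deg Y\text{ exceptional}}\int|g_Y'|^2\le C|v|_l^2 .
\]
By \eqref{ring}, $\sbb[u]\le C\la|v|_l^2$.

Let $\pi$ be the image of $|x|^{2m}P|_{2U}$ under $x\mapsto\log|x|$, and let $(a,b)$ be the image of $8U$. The shell $8U$ is not heavy, so $\tau\,\pi((a+\tau,b-\tau))\le\la$ for $\tau\ge\log2$. The same holds for smaller $\tau$, since $\pi$ lives on $(a+\log4,b-\log4)$. Applying \eqref{KK} on each half of $(a,b)$, we obtain $\sbb[w]\le C\sum\int|g_Y|^2d\pi\le C\la|v|_l^2$. Finally, $\sbb[v]\le2\sbb[u]+2\sbb[w]$.
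\end{proof}

\begin{rem}
Here the factor in front of $\Mcal$ cannot in general be removed. Let $l>N/2+1$ be nonresonant, $\ka=1$, and let $P$ consist of two unit masses at a small distance $a$. Then $\la_2\ge ca^2$, whereas $\Mcal(\la)\le1$ for $\la>Ca^{2l-N}$.
\end{rem}

\subsection{Power estimates in the noncritical cases}
If only the order of $n(\la)$ is wanted, neither capacity nor disjointness is needed. For $2l<N$ we take $\ka=0$ and consider all half-open dyadic cubes. For $2l>N$ we take $\ka=1$ and consider those with $\ell(Q)\le1$. Put
\[
a_Q=\ell(Q)^{2l-N}P(Q),\qquad\Dc(\la)=\Dc(\la,P)=\#\{Q:a_Q>\la\}.
\]
Let $v_Q\in C_0^\infty(2Q)$ be a standard cut-off equal to $1$ on $Q$. Then $\sbb[v_Q]\ge ca_Q\hb[v_Q]$. In particular, the $a_Q$ are bounded if $\Tb_P$ is bounded.

\begin{thm}\label{T.dyad}
Let $2l\ne N$, $\theta>0$ and $\sup a_Q<\infty$. Then, with constants depending only on $N,l,\theta$,
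\[
\sup_{\la>0}\la^\theta n(\la)\asymp\sup_{\la>0}\la^\theta\Dc(\la),\qquad
\limsup_{\la\to0}\la^\theta n(\la)\asymp\limsup_{\la\to0}\la^\theta\Dc(\la).
\]
\end{thm}
\begin{proof}
\emph{The case $2l<N$.} Here $P$ has no point masses, since the $a_Q$ are bounded. Fix $p>\max(\theta,N/2l)$. It suffices to prove
\begin{equation}\label{dsub}
\Dc(C\la)\le Cn(\la),\qquad n(C\la)\le C\sum_Q\min(1,a_Q/\la)^p,
\end{equation}
because the last sum equals $p\int_0^1t^{p-1}\Dc(t\la)\,dt$.

Use \eqref{key2} with $k=\Nc_1^\circ(2\la)\le n(\la)$ and $v=v_Q$. This gives $a_Q\le C\la(1+\ell(Q)^{2l}\inf_QMW)$, where $M$ is the Hardy--Littlewood maximal operator. So $a_Q>2C\la$ implies $\ell(Q)^{2l}MW>1$ on $Q$. Summing a geometric series at each point and using $N/2l>1$, we get
\[
\Dc(2C\la)=\int\sum_{a_Q>2C\la}\ell(Q)^{-N}1_Q\le C'\int(MW)^{N/2l}\le C''k .
\]

For the second bound in \eqref{dsub}, let $B$ be a ball of radius $r$, and let $s=(N-2l)p/(p-1)$. Put $V(x)=\sup_{Q\ni x}\ell(Q)^{-s}P(Q\cap B)$ and $\mu=V^{-1}P|_B$. Then $\mu(Q)\le\ell(Q)^s$ for all dyadic cubes, so \eqref{AR} holds with $\Ac=C$. With $L=1+2\sqrt N$,
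\[
\int_BV^{p-1}dP\le\sum_Q\big(\ell(Q)^{2l-N}P(Q\cap B)\big)^p\le C\sum_{Q\subset LB}a_Q^p .
\]
Indeed, cubes with $\ell(Q)\le2r$ that meet $B$ lie in $LB$. The larger cubes contribute at most $C(r^{2l-N}P(B))^p$, and this is controlled by the cubes with $r<\ell(Q)\le2r$.

If the last sum is finite, then $P|_B=V\mu$, and \eqref{Adams} applies with exponent $p$. Hence $\sum_{Q\subset LB}\min(1,a_Q/\la)^p\ge c$ for every $\la$-active ball. It remains to use \eqref{sub}.

\emph{The case $2l>N$.} We prove
\begin{equation}\label{dsuper}
n(C\la)\le C\Dc(\la),\qquad\Dc(\la)\le C\sum_{j\ge0}(1+j)^Nn(ce^j\la).
\end{equation}
The first bound is the classical one of Birman and Solomyak \cite{BS}. If $\Dc(\la)<\infty$, the maximal cubes with $a_Q\le\la$ form a partition of $\R^N$. At most $2^N\Dc(\la)$ of them have edge less than $1$. We make $v$ orthogonal to polynomials of degree less than $l$ on those cubes and apply \eqref{sup} on all cubes of the partition.

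For cubes of equal size let $d(Q,R)$ be the distance between their centers divided by their edge. Call $R$ dominant if $a_{R'}\le e^{d(R,R')}a_R$ for all $R'$ of the same size. Let $a_Q>\la$, and let $R$ maximize $a_Re^{-d(Q,R)}$. Then $R$ is dominant. For some $j\ge0$ we have $e^j\la<a_R\le e^{j+1}\la$, and so $d(Q,R)<j+1$. Thus it suffices to show that at most $Cn(ct)$ dominant cubes satisfy $t<a_R\le et$.

Let $R,R'$ be two such cubes, with $2R\cap2R'\ne\varnothing$ and $\ell(R)\le\ell(R')$. Let $R''\supset R$ have the size of $R'$. Then
\[
(\ell(R')/\ell(R))^{2l-N}t\le a_{R''}\le Ca_{R'}\le Cet .
\]
So the sizes are comparable, and each $2R$ meets a bounded number of the other doubled cubes. A fixed fraction of them are therefore disjoint. The functions $v_R$ and \eqref{disj} give the required bound.

Both assertions follow from \eqref{dsuper}. For the upper limit we use dominated convergence, noting that $n(\la)=0$ for large $\la$.
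\end{proof}

\section{Eigenvalue asymptotics}

Let $l>0$ and $\ka\ge0$ be arbitrary. Fix an integer $d$ with $\max(0,N-2l)<d\le N$, and put
\[
\gamma=d+2l-N,\qquad\theta=d/\gamma,\qquad\Du(P)=\limsup_{\la\to0}\la^\theta n(\la,P).
\]
The lower limit is denoted by $\Dl(P)$. By a \emph{piece} we mean a compact subset of a $d$-dimensional Lipschitz graph. For $d=N$ this is any compact set.

We use the following known result. If $K$ is a piece, $V\ge0$ is bounded, $P=V\Hc^d|_K$ and $\AF=(1-\Delta)^{-l/2}$, then
\begin{equation}\label{known}
\la^\theta\,\#\{k:\la_k(\AF P\AF)>\la\}\to Z\int_KV^\theta d\Hc^d,\qquad\la\to0,
\end{equation}
where $Z=Z(N,l,d)>0$ is the Weyl constant. See \cite[Theorem 6.2]{RT} for $2l\ne N$, \cite[Theorem 2.4]{RSh} for $2l=N$, and \cite{BS} for $d=N$. The cut-offs included in $\AF$ in those papers change the kernel of $\AF\AF^*$ near $K$ by a smooth function, which does not affect \eqref{known}.

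\subsection{Additivity of asymptotic coefficients}
In \cite{RT}, additivity is proved for measures with separated supports. We need it without separation.

\begin{lem}\label{L.add}
Let $K$ be a piece and $P_1=V\Hc^d|_K$ with bounded $V\ge0$. Let $P_2\ge0$ be any Radon measure with $P_2(K)=0$. Then
\[
\Du(P_1+P_2)=Z\int_KV^\theta d\Hc^d+\Du(P_2),
\]
and the same holds for $\Dl$.
\end{lem}
\begin{proof}
We may assume that $n(\la,P_2)<\infty$ for all $\la$. Testing on cut-offs shows that the $P_2$-measures of unit cubes are bounded. So we may replace $C_0^\infty$ by the Schwartz space $\Sc$. Let $\sbb_1,\sbb_2$ be the forms of $P_1,P_2$. For any nonnegative form $\qb$ on $\Sc$ we define $n(\la,\qb)$ as before.

Fix a small $\eta>0$. Two forms, possibly depending on $\la$, will be called \emph{$\eta$-close} if, for all small $\la$, we have $|\qb^{1/2}-\qb'^{\,1/2}|\le\eta(\la\hb)^{1/2}$ on a subspace of codimension at most $\eta\la^{-\theta}$. In that case
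\begin{equation}\label{close}
n((b+\eta)^2\la,\qb)\le n(b^2\la,\qb')+\eta\la^{-\theta},\qquad b>0.
\end{equation}

\emph{Localization in frequency.} Write $\la=r^\gamma$, so that $\la^{-\theta}=r^{-d}$. Let $\varphi$ be a smooth radial function with $1_{|\xi|\le1}\le\varphi\le1_{|\xi|\le2}$. For small $\ve$ and $D=-i\nabla$ put
\[
v_-=\varphi(rD/\ve)v,\qquad v_+=(1-\varphi(\ve rD))v,\qquad\Pi v=v-v_--v_+ .
\]
Since $P_1(B(x,t))\le Ct^d$, the Schur test for the kernel of $(t^{-2}-\Delta)^{-l}$ in $L_2(P_1)$ gives $\sbb_1\le Ct^\gamma\hb_{1/t}$. With $t=\ve r$ we get $\sbb_1[v_+]\le C\ve^\gamma\la|v|_l^2$.

Next, fix an integer $j>\max(l,N/2)$. For small $r$, cover $K$ by $C(Mr)^{-d}$ lattice cubes of edge $Mr$. Require $v_-$ to be orthogonal on each of them to polynomials of degree less than $j$. By \eqref{sup} with $j$ in place of $l$,
\[
\sbb_1[v_-]\le C(Mr)^{d+2j-N}|v_-|_j^2\le CM^{d+2j-N}\ve^{2(j-l)}\la|v|_l^2 .
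\]
Choose $M$ large and then $\ve$ small. We find that $\tilde\sbb[v]=\sbb_1[\Pi v]$ is $\eta$-close to $\sbb_1$.

This remains true if $\hb$ is replaced by $\|(1-\Delta)^{l/2}v\|^2$. The ratio of the symbols of these two metrics tends to $1$, uniformly on the support of the symbol of $\Pi$, as $\la\to0$. Since $\eta$ is arbitrary, \eqref{known} and \eqref{close} imply
\begin{equation}\label{P1}
\Du(P_1)=\Dl(P_1)=Z\int_KV^\theta d\Hc^d .
\end{equation}

\emph{Separation of the two measures.} The operator $R:\HF\to L_2(P_1)$, $Rv=(\Pi v)|_K$, is Hilbert--Schmidt. Its adjoint is $R^*f=F*(fP_1)\in\Sc$, where $F$ is the kernel of $\Pi((-\Delta)^l+\ka^{2l})^{-1}$. We have $|F(x)|\le C_\ve r^{2l-N}(1+|x|/r)^{-N-1}$. Hence
\[
\iint|F(x-y)|^2dP_1(x)\,dP_2(y)\le Cr^{2\gamma-d}\int\Big(1+\frac{\dist(y,K)}r\Big)^{-N-1}dP_2(y).
\]
Since $P_2(K)=0$, the right-hand side is $o(\la^{2-\theta})$ by dominated convergence.

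Let $X\subset\Sc$ be the span of the orthonormal eigenfunctions $e_i$ of $R^*R$ with eigenvalues $\nu_i>\eta^2\la$. We have $e_i=\nu_i^{-1/2}R^*f_i$ with orthonormal $f_i$. Therefore $\sum\sbb_2[e_i]=o(\la^{1-\theta})$. It follows that $\sbb_2\le\eta^2\la\hb$ on a subspace of $X$ of codimension $o(\la^{-\theta})$.

Write $v=v_1+v_2$, where $v_1$ is the $\hb$-orthogonal projection of $v$ onto $X$. Put $\qb_1[v]=\tilde\sbb[v_1]$ and $\qb_2[v]=\sbb_2[v_2]$. Then $\qb_1$ is $2\eta$-close to $\sbb_1$, and $\qb_2$ is $\eta$-close to $\sbb_2$. So $\qb_1+\qb_2$ is $3\eta$-close to $\sbb_1+\sbb_2$. The forms $\qb_1,\qb_2$ act in orthogonal subspaces, and their counting functions add. By \eqref{close}, for small $\la$ the number $n(\la,P_1+P_2)$ lies between the two numbers
\[
n((1\pm5\eta)^2\la,P_1)+n((1\pm5\eta)^2\la,P_2)\mp6\eta\la^{-\theta}.
\]
It remains to use \eqref{P1} and let $\la\to0$, then $\eta\to0$.
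\end{proof}

\subsection{The criterion for the Weyl law}
By exhaustion, any Radon measure $P\ge0$ can be written as $P=V\Hc^d|_\Sigma+P'$. Here $\Sigma$ is a countable union of pieces, and $P'$ is singular with respect to $\Hc^d|_K$ for every piece $K$. Let $\Kc$ be the family of finite unions $K$ of pieces such that $P|_K$ has a bounded density with respect to $\Hc^d|_K$. Put
\[
\Ab(P)=Z\int_\Sigma V^\theta d\Hc^d,\qquad\Eb(P)=\inf_{K\in\Kc}\ \limsup_{\la\to0}\la^\theta\Mcal(\la,P|_{\R^N\setminus K}).
\]

\begin{thm}\label{T.Weyl}
For every Radon measure $P\ge0$ on $\R^N$,
\[
\Dl(P)\ge\Ab(P),\qquad\Ab(P)+c\,\Eb(P)\le\Du(P)\le\Ab(P)+C\,\Eb(P),
\]
with $c,C$ depending only on $N,l,d$. In particular, if $\Ab(P)<\infty$, the Weyl law $\la^\theta n(\la)\to\Ab(P)$ holds if and only if $\Eb(P)=0$. Under the conditions of Theorem \ref{T.dyad}, one may replace $\Mcal(\la,P|_{\R^N\setminus K})$ by $\#\{Q:\ell(Q)^{2l-N}P(Q\setminus K)>\la\}$.
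\end{thm}
\begin{proof}
Let $K\in\Kc$. We remove its pieces one at a time and apply Lemma \ref{L.add} at each step. This gives
\[
\Du(P)=Z\int_{K\cap\Sigma}V^\theta d\Hc^d+\Du(P|_{\R^N\setminus K}),
\]
and the same for $\Dl$. The family $\Kc$ is closed under finite unions. As $K$ grows, the first term increases to $\Ab(P)$, by inner regularity, and the second one decreases. So $\Dl(P)\ge\Ab(P)$ and $\Du(P)=\Ab(P)+\inf_K\Du(P|_{\R^N\setminus K})$. Now apply Theorem \ref{T.expl} or Theorem \ref{T.dyad}.
\end{proof}

Take $N=d=2$, $l=1$ and $\ka=0$, so that $Z=1/(4\pi)$. Condition \eqref{hshell} then reads $P(A^t)\log t>\la$, and Theorems \ref{T.expl} and \ref{T.Weyl} give the following.

\begin{cor}
Let $0\le V\in L_{1,\mathrm{loc}}(\R^2)$, and let $N_-(\alpha)$ be the negative index of the form of $-\Delta-\alpha V$ on $C_0^\infty(\R^2)$. Then $N_-(\alpha)=O(\alpha)$ as $\alpha\to\infty$ if and only if $\Mcal(\la,Vdx)=O(\la^{-1})$ as $\la\to0$. For $V\in L_1$, we have $N_-(\alpha)/\alpha\to\frac1{4\pi}\int V$ if and only if $\Eb(Vdx)=0$.
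\end{cor}

\appendix
\section{Earlier approaches to two-sided estimates}

The idea of counting eigenvalues by disjoint cubes on which the potential is large is due to Fefferman and Phong \cite{F}. Kerman and Sawyer \cite{KS} refined it by using a sharp condition for the trace inequality. For $l=1$, $N\ge3$ and nonnegative function potentials, Theorem \ref{T.expl} is essentially a reformulation of their result.

Another approach replaces the potential by an averaged one. This is done with the landscape function in \cite{BFS}, and with the Otelbaev function in \cite{FNR} (on the line) and in \cite{NR}. For $l=1$, the upper growth exponent of $n(\la)$ is found for a wide class of measures in \cite{KN}. Asymptotics for non-arithmetic self-similar measures, which our theorems do not give, are obtained in \cite{En}. A new proof of a case of \eqref{RTest} appears in \cite{BRT}. Estimates for general potentials in the plane were obtained in \cite{GN}, \cite{Sh}. The logarithmic terms in those papers are the prototype of \eqref{hshell}.

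Several other ideas used above have earlier sources. Disjoint annuli as supports of trial functions come from \cite{Ko} and \cite{GNY}, and Theorem \ref{T.main} shows that in $\R^N$ this method always gives the right order. Related converse statements are known for graphs \cite{LOT} and for Hardy operators on trees \cite{EHL}. Lemma \ref{L.thin} is a variant of the decompositions of linear size used in computational geometry \cite{CK}. Dyadic criteria like \eqref{I.dyad} originate in the work on Schatten classes in \cite{Lu}, \cite{RoS}. Lemma \ref{L.add} follows the idea of asymptotic orthogonality from \cite{BS2}.

The comparison with the closest results can be summarized as follows.
\begin{enumerate}
\item The estimates in \cite{RT} are one-sided and require an Ahlfors condition. Ours are two-sided, need no such condition, and give exact conditions for power estimates and for the Weyl law when $P\ge0$. On the other hand, the asymptotic formulas in \cite{RT} allow variable symbols and signed densities, which we do not treat.
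\item The two-sided estimates in \cite{KS}, \cite{NR} concern nonnegative potentials and special orders. Theorem \ref{T.main} covers all real $l>0$, signed measures, arbitrary domains and the level zero, with an arbitrarily small loss in the coupling constant. For $2l<N$, Theorems \ref{T.sub} and \ref{T.cap} determine each eigenvalue with no loss in its index.
\end{enumerate}

\end{document}
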